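\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\g}{\mathfrak g}
\newcommand{\K}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\Walg}{\mathcal W}
\newcommand{\Weyl}{\mathbb A}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\Vr}{\mathcal V}
\newcommand{\Orb}{\mathbb O}
\newcommand{\bA}{\bar A}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Grk}{\operatorname{Grk}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Frac}{\operatorname{Frac}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[Thm]{Definition}
\numberwithin{equation}{section}
\title{Goldie ranks and dimensions of modules over W-algebras: a short proof}
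\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Losev proved that the Goldie rank of a primitive ideal with integral central character equals the dimension of the corresponding irreducible module over a finite W-algebra, and he computed Joseph's scale factors. His theorem assumes that a certain one-dimensional module exists, and he verified this for the classical Lie algebras. We simplify both parts of the proof.

The theorem is deduced from one elementary identity between ranks and multiplicities, without Goldie rank polynomials. The one-dimensional module is constructed by a single induction that covers types B, C, D and uses only linear algebra and classical invariant theory. In a supplement we show that the assumption cannot be removed: the equality fails for the orbit $A_4+2A_1$ in $E_8$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
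\subsection{Goldie ranks and scale factors}
Let $\g$ be a semisimple Lie algebra over an algebraically closed field $\K$ of characteristic $0$, and let $\U$ be its universal enveloping algebra. By Duflo's theorem, the primitive ideals of $\U$ are the annihilators $J(\lambda)$ of the irreducible modules $L(\lambda)$ with highest weight $\lambda-\rho$.

The ring of fractions $\Frac R$ of a prime noetherian ring $R$ is a matrix ring over a skew-field. The size of the matrices is the Goldie rank $\Grk R$. The problem of computing $\Grk(\U/J(\lambda))$ was studied in depth by Joseph, \cite{Joseph}. His approach involves the algebra $L(L(\lambda),L(\lambda))$ of $\g$-finite linear endomorphisms of $L(\lambda)$, which is also prime and noetherian. For an element $w$ of the Weyl group and a regular dominant integral weight $\varrho$, set
$$z_w:=\frac{\Grk L(L(w\varrho),L(w\varrho))}{\Grk(\U/J(w\varrho))}.$$
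This is Joseph's {\it scale factor}. He showed that the ratio is the same for all dominant integral weights compatible with $w$, so nothing is lost by taking $\varrho$ regular.

\subsection{W-algebras}\label{SS_intro_W}
Fix a special nilpotent orbit $\Orb\subset\g$ and let $\Walg$ be its finite W-algebra. The centers of $\U$ and $\Walg$ are identified. We write $Y$ for the set of isomorphism classes of finite dimensional irreducible $\Walg$-modules with integral central character. For $x\in Y$, let $N_x$ be the corresponding module and $d_x:=\dim N_x$.

Let $A$ be the component group of the centralizer of $e\in\Orb$ in the adjoint group. It acts on $Y$. By \cite{HC}, the orbits are in bijection with the primitive ideals that have integral central character and associated variety $\overline{\Orb}$. The ideal corresponding to $Ax$ will be denoted by $\J_x$.

Losev and Ostrik, \cite{LO}, proved that the action factors through Lusztig's quotient $\bA$ of $A$. They also attached a triple $(x,y,\Vr)$ to each element $w$ of the two-sided cell $\mathbf c$ of $\Orb$. Here $\J_x=J(w\varrho)$, $\J_y=J(w^{-1}\varrho)$, and $\Vr$ is an irreducible representation of the stabilizer $\bA_{(x,y)}$. We recall this in Subsection \ref{SS_LO}.

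\subsection{Results on Goldie ranks}
The orbits $A_4+A_1$ in $E_7$ and $A_4+A_1$, $E_6(a_1)+A_1$ in $E_8$ are called {\it exceptional}. Consider the following condition on $(\g,\Orb)$, which is \cite[Conjecture 1.1]{Wdim}.
\begin{itemize}
\item[(C)] There is $x_0\in Y$ with $d_{x_0}=1$ that, unless $\Orb$ is exceptional, is fixed by $A$.
\end{itemize}
Our goal is to give new proofs of the next two results, \cite[Theorems 1.2, 1.3]{Wdim}.

\begin{Thm}[Losev]\label{Thm:classical}
If $\g$ is classical, then {\rm(C)} holds for every special orbit.
\end{Thm}

\begin{Thm}[Losev]\label{Thm:main}
Suppose that $(\g,\Orb)$ satisfies {\rm(C)}. Then
\begin{enumerate}
\item $\Grk(\U/\J_y)=d_y$ for all $y\in Y$;
\item if $w\in\mathbf c$ corresponds to $(x,y,\Vr)$, then $\displaystyle z_w=\dim\Vr\,\frac{|A_y|}{|A_{(x,y)}|}$.
\end{enumerate}
\end{Thm}

Let us explain how the proofs differ from the original ones.

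In \cite{Wdim}, Theorem \ref{Thm:main} is obtained by comparing $z_w$ with the ratios $d_y/\Grk(\U/\J_y)$. That argument uses Goldie rank polynomials, Joseph's theorem on Duflo involutions, and two proportionality theorems for multiplicities, \cite[12.5, 12.7]{Jantzen}. We need none of these. The algebra $\U/\J_y$ has multiplicity $|Ay|d_y^2$ on $\Orb$, and (C) provides a right module over it of multiplicity $|Ay|d_y$. So, over the ring of fractions, the regular module is the sum of $d_y$ copies of this module, and the Goldie rank is at least $d_y$. The same count for a simple bimodule gives (2).

The original proof of Theorem \ref{Thm:classical} reduces to weakly rigid orbits by means of parabolic induction for W-algebras and a computation of component groups. These orbits are then handled type by type, using Barbasch-Vogan duality, the associated varieties of special unipotent ideals, \cite{BV}, and McGovern's multiplicity one theorem, \cite{McGovern}. All of this is replaced by one inductive step. We erase the first column of the Young diagram, add a box if a parity is wrong, and transfer an ideal back through a dual pair.

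We do keep the earlier general results on W-algebras from \cite{wquant,HC,LO}, which include those needed to state Theorem \ref{Thm:main}. They are listed in Section \ref{S_prelim}, and all of them are inputs of \cite{Wdim} too. No result of \cite{Wdim} is used. That paper also gives character formulas for $\Walg$-modules. They are logically independent of the two theorems, and we do not discuss them.

\subsection{Related work}
In type A, assertion (1) is due to Premet, \cite{Premet}, with another proof by Brundan, \cite{Brundan}. In \cite{quant}, Losev established (1) for all special orbits except $A_4+2A_1$ in $E_8$, relying on \cite{Wdim}. Losev and Panin, \cite{LP}, found an upper bound for Goldie ranks and recorded the remaining orbit as an open case. We settle that case, in the negative, using their bound.

Several of our ingredients are borrowed. Comparing ranks with multiplicities goes back to Joseph and Small, \cite{JS}, and underlies \cite[Kapitel 12]{Jantzen}. The idea of linking an arbitrary $y$ to $x_0$ by a triple with $\dim\Vr=1$ is Losev's. Erasing columns by means of dual pairs is the construction of Kraft and Procesi, \cite{KP}. It was quantized by R.~Brylinski, \cite{Brylinski}, whose work is the closest to Section \ref{S_classical}. Her ideals need not have integral central character, even for the principal orbit in $\mathfrak{sp}_2$; this is what the added box corrects. The transfer of ideals was studied by Protsak, \cite{Protsak}, see also \cite{BMSZ}. Chains of dual pairs whose orthogonal spaces all have the same parity appear in the work of Gaiotto and Witten, \cite{GW}, and a parity description of special orbits like Definition \ref{def:special} is used in \cite{JLS}.

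\subsection{Organization of the paper}
Section \ref{S_prelim} collects the known results that we use. Theorem \ref{Thm:main} is proved in Section \ref{S_Goldie}, and Theorem \ref{Thm:classical} in Section \ref{S_classical}. These two sections are independent of each other. Section \ref{S_suppl} treats the orbit $A_4+2A_1$ and is not needed for either proof.

\subsection{Notation and conventions}
We fix an $\mathfrak{sl}_2$-triple $(e,h,f)$ with $e\in\Orb$. Its centralizer in the simply connected group of $\g$ is denoted by $Q$, and $S:=e+\mathfrak z_\g(f)$ is the Slodowy slice. We identify $\g$ with $\g^*$. The Verma module with highest weight $\lambda-\rho$ is denoted by $\Delta(\lambda)$. We say that it has central character $\lambda$ and write $\U_\lambda,\Walg_\lambda$ for the central reductions. Two integral central characters are {\it congruent} if their representatives differ by an element of the root lattice. A dominant weight $\lambda$ is {\it compatible} with $w$ if $w$ is the longest among the elements sending $\lambda$ to $w\lambda$.

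For a finitely generated left or right $\U$-module $M$ with associated variety in $\overline\Orb$, we write $\mult M$ for the length of $\gr M$ at the generic point of $\overline\Orb$. It is independent of the good filtration and additive in short exact sequences. An {\it HC bimodule} is a finitely generated $\U$-bimodule with locally finite adjoint action of $\g$. It is finitely generated on either side, and the two sides give the same multiplicity.

\section{W-algebras and Harish-Chandra bimodules}\label{S_prelim}
\subsection{Functor $\bullet_\dagger$}
The group $Q$ acts on $\Walg$ by automorphisms, and this induces the action of $A$ on $Y$. There is an exact functor $\bullet_\dagger$ from HC bimodules to $Q$-equivariant $\Walg$-bimodules with the following properties, \cite[1.2, 1.3, 3.4]{HC}.
\begin{itemize}
\item[(i)] It sends $\U$ to $\Walg$ and tensor products over $\U$ to tensor products over $\Walg$. A central element annihilating $\M$ on one side annihilates $\M_\dagger$ on that side.
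\item[(ii)] A good filtration on $\M$ induces a filtration on $\M_\dagger$ such that $\gr\M_\dagger$ is the restriction of $\gr\M$ to $S$. If the associated variety of $\M$ lies in $\overline\Orb$, then $\dim\M_\dagger=\mult\M$.
\item[(iii)] $(\U/\J_y)_\dagger=\bigoplus_{y'\in Ay}\End(N_{y'})$. In particular, $\mult(\U/\J_y)=|Ay|d_y^2$.
\end{itemize}
We also use the following inequality, \cite[Proposition 3.4.6]{wquant}.
\begin{itemize}
\item[(iv)] $\Grk(\U/\J_y)\leqslant d_y$.
\end{itemize}

\subsection{Simple bimodules}\label{SS_LO}
The next two facts are contained in \cite[Theorems 1.1, 7.4, Remark 7.7, Subsection 6.7]{LO}.
\begin{itemize}
\item[(v)] Let $x,y\in Y$ have congruent central characters and let $\Vr$ be an irreducible $\bA_{(x,y)}$-module. This triple labels a simple HC bimodule $\M(x,y,\Vr)$ with left annihilator $\J_x$ and right annihilator $\J_y$. As a $\Walg$-bimodule,
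\begin{equation}\label{eq:image}
\M(x,y,\Vr)_\dagger\cong\bigoplus_{a\in A/A_{(x,y)}}\Hom(N_{ay},N_{ax})^{\oplus\dim\Vr}.
\end{equation}
Every simple HC bimodule with integral central characters and associated variety $\overline\Orb$ is of this form.
\item[(vi)] For $w\in\mathbf c$ and a dominant integral weight $\lambda$ compatible with $w$, the orbit in $Y$ corresponding to $J(w\lambda)$ is independent of $\lambda$ as an $A$-set. If $\Orb$ is exceptional, then $\bA$ acts freely on $Y$.
\end{itemize}

\subsection{Bernstein-Gelfand equivalences}\label{SS_BG}
We need two classical results, \cite[4.1, 5.9]{BG}. First, for regular dominant integral weights $\varrho_1,\varrho_2$, translation gives a Morita equivalence between $\U_{\varrho_1}$ and $\U_{\varrho_2}$. The mutually inverse bimodules defining it are HC.

Second, for such a weight $\varrho$, the functor $\bullet\otimes_\U\Delta(\varrho)$ is an equivalence from the category of HC bimodules with right central character $\varrho$ to the integral part of the category $\mathcal O$. By definition, $w\in\mathbf c$ corresponds to $(x,y,\Vr)$ if this functor sends $\M(x,y,\Vr)$ to $L(w\varrho)$.

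\section{Goldie ranks}\label{S_Goldie}
\subsection{Ranks vs multiplicities}
Fix $y\in Y$ and set $R:=\U/\J_y$. For a finitely generated right $R$-module $M$, let $\ell(M)$ be the length of the $\Frac R$-module $M\otimes_R\Frac R$.

\begin{Lem}\label{Lem:rank}
We have $\Grk R\cdot\mult M=\ell(M)\,|Ay|\,d_y^2$.
\end{Lem}
\begin{proof}
If $c\in R$ is regular, then $cR\cong R$, so $\mult(R/cR)=0$. A finitely generated torsion module is a quotient of a finite sum of modules $R/cR$, so it has multiplicity $0$ too.

Set $g:=\Grk R$. The module $M^{\oplus g}\otimes_R\Frac R$ has length $g\,\ell(M)$ and hence is free of rank $\ell(M)$. Clearing denominators in a basis, we get an embedding $R^{\oplus\ell(M)}\hookrightarrow M^{\oplus g}$ with torsion cokernel. So $g\mult M=\ell(M)\mult R$, and we apply (iii).
\end{proof}

\subsection{Proof of (1) of Theorem \ref{Thm:main}}
Let $x_0$ be as in (C). Its stabilizer contains the stabilizer of every point of $Y$: either $A_{x_0}=A$, or $\Orb$ is exceptional and all stabilizers coincide by (vi).

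\begin{Lem}\label{Lem:small}
There is a finitely generated right $R$-module of multiplicity $|Ay|d_y$.
\end{Lem}
\begin{proof}
If the central characters of $x_0$ and $y$ are congruent, take $\M(x_0,y,\K)$, where $\K$ is the trivial representation. Since $A_{(x_0,y)}=A_y$, its multiplicity is $|Ay|d_y$ by (ii) and (\ref{eq:image}).

In general, we insert a translation. Pick regular dominant weights $\varrho_1,\varrho_2$ congruent to the central characters of $y,x_0$, respectively. By (vi), there is $y_1\in Y$ with central character $\varrho_1$ and $A_{y_1}=A_y$. Let $\mathcal P$ be the translation $\U_{\varrho_2}$-$\U_{\varrho_1}$-bimodule. By (i), $\mathcal P_\dagger$ defines a $Q$-equivariant Morita equivalence between $\Walg_{\varrho_1}$ and $\Walg_{\varrho_2}$. So there is $y_2\in Y$ with central character $\varrho_2$ such that $\mathcal P_\dagger\otimes_\Walg N_{ay_1}\cong N_{ay_2}$ for all $a\in A$. Set
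$$\M:=\M(x_0,y_2,\K)\otimes_\U\mathcal P\otimes_\U\M(y_1,y,\K).$$
This is an HC bimodule with $\M\J_y=0$. By (\ref{eq:image}), the left module $\M(y_1,y,\K)_\dagger$ is the direct sum of $|Ay|d_y$ modules of the form $N_{ay_1}$. Tensoring with $\mathcal P_\dagger$ and then with $\M(x_0,y_2,\K)_\dagger$ turns $N_{ay_1}$ into $N_{ay_2}$ and then into the one-dimensional module $N_{ax_0}$. So $\mult\M=\dim\M_\dagger=|Ay|d_y$.
\end{proof}

For the module $M$ of Lemma \ref{Lem:small}, Lemma \ref{Lem:rank} reads $\Grk R=\ell(M)d_y$. So $\Grk R$ is a positive multiple of $d_y$, and (iv) gives $\Grk R=d_y$. \qed

\subsection{Proof of (2) of Theorem \ref{Thm:main}}
Set $\M:=\M(x,y,\Vr)$ and $L:=L(w\varrho)=\M\otimes_\U\Delta(\varrho)$. The next lemma is standard, compare with \cite[6.37]{Jantzen}. We include a proof.

\begin{Lem}\label{Lem:End}
$\Grk L(L,L)=\ell(\M)$.
\end{Lem}
\begin{proof}
Let $B$ be the endomorphism algebra of the right $R$-module $\M$. This module is generated by a finite dimensional $\operatorname{ad}\g$-stable subspace $\M_0$. The restriction map $B\to\Hom(\M_0,\M)$ is injective and $\operatorname{ad}\g$-equivariant, so $\g$ acts on $B$ locally finitely. Hence the action of $B$ on $L$ gives a homomorphism $B\to L(L,L)$. It is bijective because, for every finite dimensional $\g$-module $E$, the equivalence of Subsection \ref{SS_BG} yields
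$$\Hom_\g(E,B)=\Hom_{\U\text{-}\U}(E\otimes\M,\M)\xrightarrow{\sim}\Hom_\U(E\otimes L,L)=\Hom_\g(E,L(L,L)).$$

Set $R':=\U/\J_x$. Since $\mult\M>0$, the bimodule $\M$ is torsion neither over $R$ nor over $R'$. The two torsion submodules are sub-bimodules and $\M$ is simple, so both vanish. Thus $\M$ embeds into $\widehat\M:=\M\otimes_R\Frac R$. Now we use twice that an injective endomorphism of a finite length module is bijective. First, the regular elements of $R'$ act bijectively on $\widehat\M$, so $\widehat\M$ is a left $\Frac R'$-module. Second, the regular elements of $R$ act bijectively on $(\Frac R')\M$, so $(\Frac R')\M=\widehat\M$.

The algebra $B$ embeds into $\widehat B:=\End_{\Frac R}(\widehat\M)$, a matrix algebra of size $\ell(\M)$ over a skew-field. For $\beta\in\widehat B$, there is a regular $c\in R'$ with $c\beta(\M_0)\subset\M$, and then $c\beta\in B$. So each element of the artinian ring $\widehat B$ has the form $c^{-1}b$ with $b,c\in B$. Therefore $\widehat B=\Frac B$.
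\end{proof}

By (\ref{eq:image}), $\mult\M=|A/A_{(x,y)}|\,d_xd_y\dim\Vr$. By (1), $\Grk(\U/\J_x)=d_x$ and $\Grk R=d_y$. So Lemmas \ref{Lem:End} and \ref{Lem:rank} give
$$z_w=\frac{\ell(\M)}{d_x}=\frac{\mult\M}{|A/A_y|\,d_xd_y}=\dim\Vr\,\frac{|A_y|}{|A_{(x,y)}|}.$$
This completes the proof of Theorem \ref{Thm:main}. \qed

\section{Classical Lie algebras}\label{S_classical}
\subsection{Setting}
Let $V$ be an orthogonal or symplectic vector space. In Subsections 4.1--4.4, $G$ denotes its full isometry group and $\g$ the Lie algebra of $G$. Spaces of small dimension, including $0$, are allowed. Set $r:=\lfloor\frac12\dim V\rfloor$. The Harish-Chandra isomorphism identifies $\U^G$ with the algebra of polynomials on $\K^r$ invariant under permutations and sign changes. For an ideal $\J\subset\U$, let $Z(\J)\subset\g$ be the subscheme defined by $\gr\J$.

Let $e\in\g$ be nilpotent. The columns of its Young diagram have lengths $c_k:=\rk e^{k-1}-\rk e^k$, and they determine the orbit $Ge$, \cite[5.1]{CM}. We call $k\geqslant0$ an {\it orthogonal index} for $V$ if either $V$ is orthogonal and $k$ is even, or $V$ is symplectic and $k$ is odd.

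\begin{defi}\label{def:special}
Let $\epsilon\in\{0,1\}$. The pair $(V,e)$ is {\it $\epsilon$-special} if, for every orthogonal index $k$, either $\rk e^k\equiv\epsilon\pmod 2$, or $k\geqslant1$ and $c_k=c_{k+1}$.
\end{defi}

An element of a special orbit gives a $1$-special pair in type B and a $0$-special pair in types C, D. Indeed, let $k$ be an orthogonal index with $k=0$ or $c_k>c_{k+1}$. We use the description of special orbits in \cite[6.3]{CM}. In types C, D, every odd column length occurs an even number of times, so $\rk e^k=c_{k+1}+c_{k+2}+\ldots$ is even. In type B, every positive even column length occurs an even number of times. Since $k$ is even, so is $c_1+\ldots+c_k$, and hence $\rk e^k$ is odd.

\begin{Prop}\label{Prop:ideal}
If $(V,e)$ is $\epsilon$-special, then there is a $G$-stable two-sided ideal $\J\subset\U$ such that
\begin{itemize}
\item[(a)] the orbit $Ge$, with its reduced structure, is an open subscheme of $Z(\J)$;
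\item[(b)] for some $\lambda\in(\frac\epsilon2+\ZZ)^r$, we have $z-z(\lambda)\in\J$ for all $z\in\U^G$.
\end{itemize}
\end{Prop}

The proof is by induction on $\dim V$, where orthogonal spaces precede symplectic spaces of the same dimension. For $V=0$ we take $\J=0$. From now on $V\neq0$.

\subsection{Descent}
Equip $V_1:=eV$ with the form $(eu,ev)':=(u,ev)$. It is well defined and nondegenerate, and its symmetry is opposite to that of $V$. We distinguish two cases.
\begin{itemize}
\item[(I)] If $V$ is orthogonal or $\rk e\equiv\epsilon\pmod2$, set $V':=V_1$ and $e':=e|_{V_1}$.
\item[(II)] Otherwise, $V_1$ is orthogonal and $c_1=c_2$. Let $V'$ be the orthogonal sum of $V_1$ and a nondegenerate line, and set $e':=e|_{V_1}\oplus0$.
\end{itemize}
The objects attached to $(V',e')$ are marked with a prime. Set $X:=\Hom(V,V')$. For $p\in X$, define $p^*:V'\to V$ by $(v,p^*v')=(pv,v')'$. The form $\operatorname{tr}(p^*q)$ on $X$ is symplectic and $G\times G'$-invariant. Identifying $\g,\g'$ with their duals by suitable multiples of the trace forms, we get the moment maps
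$$\mu:X\to\g,\quad p\mapsto p^*p,\qquad\qquad\mu':X\to\g',\quad p\mapsto pp^*.$$
Let $p_0\in X$ be $e$ viewed as a map to $V'$. Then $p_0^*$ is the inclusion on $V_1$ and vanishes on $V_1^\perp$. So $\mu(p_0)=e$ and $\mu'(p_0)=e'$.

\begin{Lem}\label{Lem:descent}
The following is true.
\begin{enumerate}
\item The pair $(V',e')$ is $\epsilon$-special. We have $\dim V'\leqslant\dim V$, and the inequality is strict if $V$ is orthogonal.
\item $\mu^{-1}(e)=G'p_0$, and $\mu'$ is smooth at $p_0$.
\item If $\mu'(p)\in G'e'$, then $\rk\mu(p)^k\leqslant\rk e^k$ for all $k$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) The inequalities follow from $\rk e<\dim V$. An index $k$ is orthogonal for $V'$ if and only if $k+1$ is orthogonal for $V$. The condition of Definition \ref{def:special} at $k=0$ holds by the choice of $V'$. For $k\geqslant1$, we have $\rk e'^k=\rk e^{k+1}$. Also $c'_k=c_{k+1}$, except for $k=1$ in case (II), where the index $1$ is not orthogonal for $V'$. So the remaining conditions are inherited from $(V,e)$.

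(2) Let $p^*p=e$. We claim that $\rk p=\rk e$. This is clear in case (I). In case (II), the only other possibility is that $p$ is surjective. But then $p^*$ is injective and $\rk e=\dim V'$, which is false. So $\ker p=\ker e$ and $p=\iota p_0$ for an embedding $\iota:V_1\to V'$. The equality $(pu,pv)'=(u,ev)$ says that $\iota$ is isometric. By Witt's theorem it extends to an element of $G'$.

The stabilizer of $p_0$ in $G'$ acts trivially on $V_1$ and so has order at most $2$. A moment map is a submersion at any point with finite stabilizer.

(3) For $k\geqslant2$, we have $\rk(p^*p)^k\leqslant\rk(pp^*)^{k-1}=\rk e^k$. For $k=1$, we only need to exclude that $p$ is surjective in case (II). If it were, $p^*$ would embed $\ker pp^*$, of dimension $c_2+1$, into $\ker p$, of dimension $c_1-1$. This contradicts $c_1=c_2$.
\end{proof}

\subsection{Transfer of ideals}
Let $\Weyl$ be the Weyl algebra of $X$, filtered by degree, so that $\gr\Weyl=\K[X]$. The inclusions $\g,\g'\subset\mathfrak{sp}(X)\subset\Weyl$ give equivariant homomorphisms $\Phi:\U\to\Weyl^{G'}$ and $\Phi':\U'\to\Weyl^G$ with commuting images. Put $\g,\g'$ in degree $2$. Then $\gr\Phi=\mu^*$ and $\gr\Phi'=\mu'^*$.

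By the first fundamental theorem of invariant theory, the maps $\mu^*:\K[\g]\to\K[X]^{G'}$ and $\mu'^*:\K[\g']\to\K[X]^G$ are surjective, see \cite{Howe}. So $\Phi$ and $\Phi'$ are surjective in every filtration degree. Also $\mu$ is the quotient morphism for $G'$ followed by a closed embedding, so it maps closed $G'$-stable subsets to closed subsets.

By Lemma \ref{Lem:descent}(1) and induction, there is an ideal $\J'\subset\U'$ satisfying Proposition \ref{Prop:ideal} for $(V',e')$. Set
$$\mathcal I:=\Weyl\,\Phi'(\J'),\qquad\J:=\Phi^{-1}(\mathcal I).$$
The left ideal $\mathcal I$ is stable under $G\times G'$ and under right multiplication by $\Phi(\U)$. So $\J$ is a $G$-stable two-sided ideal. The next lemma, a local form of a standard flatness argument, will give (a).

\begin{Lem}\label{Lem:flat}
The ideals $\gr\mathcal I$ and $I:=\K[X]\mu'^*(\gr\J')$ coincide in a neighborhood of $p_0$.
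\end{Lem}
\begin{proof}
Clearly $I\subset\gr\mathcal I$. Pick $a_1,\ldots,a_s\in\J'$ of degrees $n_1,\ldots,n_s$ whose symbols $\bar a_i$ generate $\gr\J'$. Any element of $\J'$ of degree $\leqslant n$ can be written as $\sum b_ia_i$ with $\deg b_i\leqslant n-n_i$. It follows that every homogeneous relation among the $\bar a_i$ is the top degree part of a relation among the $a_i$.

Let $\Sigma\subset\K[X]^s$ be the graded module of relations among the $\mu'^*(\bar a_i)$. Let $\Sigma_0$ be the submodule generated by the pull-backs of the relations among the $\bar a_i$. Since $\mu'$ is flat at $p_0$, the module $\Sigma/\Sigma_0$ vanishes at $p_0$. Its annihilator is a graded ideal, so it contains a homogeneous element $t$ with $t(p_0)\neq0$. Let $\hat t\in\Weyl$ have symbol $t$.

Take a nonzero element $u=\sum u_i\Phi'(a_i)$ of $\mathcal I$ and set $n:=\max_i(\deg u_i+n_i)$. We show, by induction on $n-\deg u$, that some power of $t$ multiplies the symbol $\bar u$ into $I$. If $n=\deg u$, then $\bar u\in I$. Otherwise, the components of degrees $n-n_i$ of the $u_i$ form an element of $\Sigma$. Its product with $t$ lies in $\Sigma_0$, and so is the top degree part of a relation $\sum v_i\Phi'(a_i)=0$. Then
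$$\hat tu=\sum(\hat tu_i-v_i)\Phi'(a_i),\qquad\deg(\hat tu_i-v_i)+n_i<n+\deg t.$$
The element $\hat tu$ has degree $\deg u+\deg t$ and symbol $t\bar u$, so the inductive assumption applies to it. Thus $\gr\mathcal I$ and $I$ coincide where $t\neq0$.
\end{proof}

\begin{proof}[Proof of (a) of Proposition \ref{Prop:ideal}]
Since $G'$ is reductive, $\gr(\mathcal I^{G'})=(\gr\mathcal I)^{G'}$. Since $\Phi$ is surjective in every filtration degree, it follows that $\gr\J=(\mu^*)^{-1}(\gr\mathcal I)$. So $Z(\J)$ is the scheme-theoretic image under $\mu$ of the subscheme $\widetilde Z\subset X$ defined by $\gr\mathcal I$. As a set, it equals the closed set $\mu(\widetilde Z)$.

We have $\widetilde Z\subset\mu'^{-1}(Z(\J'))$, with equality near $p_0$ by Lemma \ref{Lem:flat}. Let $F$ be the set of points $p\in\widetilde Z$ such that $\widetilde Z$ is not reduced at $p$ or $\mu'(p)\notin G'e'$. It is closed and $G\times G'$-stable. The map $\mu'$ is smooth at $p_0$ and $G'e'$ is an open subscheme of $Z(\J')$, so $p_0\in\widetilde Z\setminus F$. By Lemma \ref{Lem:descent}(2), $F$ does not meet $\mu^{-1}(e)$.

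Therefore $Z(\J)\setminus\mu(F)$ is an open subscheme of $Z(\J)$ containing $Ge$. It is reduced, being the scheme-theoretic image of a reduced scheme. By Lemma \ref{Lem:descent}(3), its points $\xi$ satisfy $\rk\xi^k\leqslant\rk e^k$ for all $k$. The locus where all these inequalities are equalities is open, and this locus is $Ge$.
\end{proof}

\subsection{Central characters}
\begin{proof}[Proof of (b) of Proposition \ref{Prop:ideal}]
One of $V,V'$ is orthogonal. Denote it by $V_o$ and its dimension by $m$, so that $m\equiv\epsilon\pmod2$. Let $2n$ be the dimension of the other space. Since $\dim V'\leqslant\dim V$, we have $r'=\min(n,\lfloor m/2\rfloor)\leqslant r$.

Let $z\in\U^G$. Then $\Phi(z)$ lies in $\Weyl^{G\times G'}=\Phi'(\U'^{G'})$, so $\Phi(z)=\Phi'(z')$ for some $z'\in\U'^{G'}$. We claim that
\begin{equation}\label{eq:inf}
z'(\tau)=z\left(\tau,\tfrac m2-r'-1,\ldots,\tfrac m2-r\right)\quad\text{for all }\tau\in\K^{r'}.
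\end{equation}
Given this, let $\lambda'$ be the weight from (b) for $\J'$ and set $\lambda:=(\lambda',\frac m2-r'-1,\ldots,\frac m2-r)$. Then $\lambda\in(\frac\epsilon2+\ZZ)^r$ and $\Phi(z-z(\lambda))=\Phi'(z'-z'(\lambda'))\in\mathcal I$, as required.

Formula (\ref{eq:inf}) is the well-known correspondence of infinitesimal characters, \cite{Przebinda}. Here is a check. The algebra $\Weyl$ acts on polynomials in $(v_1,\ldots,v_n)\in V_o^n$. The action of $\mathfrak{so}_m$ is the natural one. The algebra $\mathfrak{sp}_{2n}$ acts by the multiplications by $(v_i,v_j)$, the Laplacians $\Delta_{ij}$, and the operators $E_{ij}+\frac m2\delta_{ij}$, where the $E_{ij}$ are the polarization operators. Take the Borel subalgebra of $\mathfrak{sp}_{2n}$ containing all $\Delta_{ij}$ and the $E_{ij}$ with $i<j$. For it, $\rho=(-1,\ldots,-n)$. For $\mathfrak{so}_m$, we have $\rho=(\frac m2-i)_i$.

Let $\xi_1,\ldots,\xi_{r'}\in V_o^*$ be vectors of the standard weights $\varepsilon_1,\ldots,\varepsilon_{r'}$. They span an isotropic subspace. For a partition $\nu$ with at most $r'$ parts, the polynomial
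$$\prod_{j=1}^{r'}\Bigl(\det\bigl(\xi_a(v_b)\bigr)_{a,b\leqslant j}\Bigr)^{\nu_j-\nu_{j+1}}$$
is a highest vector of weight $\nu$ for $\mathfrak{so}_m$ and of weight $(\nu_i+\frac m2)_i$ for $\mathfrak{sp}_{2n}$. For either algebra its central character is $(\nu_i+\frac m2-i)_i$, where $i$ runs up to the rank and $\nu_i=0$ for $i>r'$. So (\ref{eq:inf}) holds on a Zariski dense set, and hence everywhere.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:classical}}
The W-algebra for a direct sum of Lie algebras is the tensor product of the W-algebras for the summands, so we may assume that $\g$ is simple. It is enough to find an HC bimodule $\M$ such that $\M_\dagger$ is one-dimensional and has integral left central character. Indeed, $\M_\dagger$ is $Q$-equivariant, so the underlying left module is then an $A$-fixed point of $Y$.

In types B, C, D, take $\M:=\U/\J$ with $\J$ as in Proposition \ref{Prop:ideal}. By (ii), $\gr\M_\dagger$ is the algebra of functions on the scheme $S\cap Z(\J)$. By (a) and the transversality of $S$ to the orbit, $e$ is a reduced isolated point of this scheme. The Kazhdan action of $\K^\times$ preserves $Z(\J)$ and contracts $S$ to $e$, so there are no other points. Hence $\dim\M_\dagger=1$. By (b) and (i), the central character is represented by a vector in $(\frac12+\ZZ)^r$ in type B and in $\ZZ^r$ in types C, D. So it is integral.

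In type A, there is a partial flag variety $\mathcal F$ whose moment map $T^*\mathcal F\to\overline\Orb$ is birational. Let $\M$ be the algebra of global differential operators on $\mathcal F$. Then $\K[\overline\Orb]\subset\gr\M\subset\K[T^*\mathcal F]$, so $\M$ is an HC bimodule of multiplicity $1$. Its central character is that of the trivial module. \qed

\section{Supplement: the orbit $A_4+2A_1$}\label{S_suppl}
In this section $\K=\mathbb C$, $\g$ has type $E_8$, and $\Orb$ is the special orbit $A_4+2A_1$. Since $\Orb$ is not exceptional, $A$ has fixed points in $Y$, see \cite[Theorem 1.1, Subsection 1.4]{LO}. So the following proposition shows that Theorem \ref{Thm:main} is false without (C).

\begin{Prop}
If $x\in Y$ is fixed by $A$, then $\Grk(\U/\J_x)\leqslant d_x/2$.
\end{Prop}

We use two known facts. The first is \cite[Theorem 1.2]{LP}. Since $x$ is fixed by $A$, the module $N_x$ is a projective representation of $Q$. Then $\Grk(\U/\J_x)\leqslant d_x/d$, where $d$ is the greatest common divisor of the dimensions of the projective representations of $Q$ with the same Schur multiplier.

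The second concerns the $Q$-equivariant embedding $\operatorname{Lie}Q\hookrightarrow\Walg$. Let $T\subset Q$ be a maximal torus with Lie algebra $\mathfrak t$ and character lattice $\mathfrak X(T)$. Let $\kappa$ be the sum of those weights of $T$ in $[\g,f]$ that are positive on a fixed generic cocharacter. Then the weights of $\mathfrak t$ in $N_x$ lie in $\frac12\kappa+\mathfrak X(T)$. Indeed, the highest weight space of $N_x$ is a module with integral central character over the W-algebra of $(\mathfrak z_\g(\mathfrak t),e)$, and the two actions of $\mathfrak t$ on it differ by $\frac12\kappa$. See \cite[Section 4]{BGK} and \cite[Theorem 4.1, Remark 5.5]{catO}. The shift $\frac12\kappa$ for our orbit was already considered in \cite[3.3]{quant}. We compute it in a different way.

\begin{proof}
Under the subalgebra $\mathfrak{sl}(U_1)\oplus\mathfrak{sl}(U_2)$, where $\dim U_i=5$, we have
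$$\g=\mathfrak{sl}(U_1)\oplus\mathfrak{sl}(U_2)\oplus E\oplus E^*,\qquad E=(U_1\otimes\Lambda^2U_2)\oplus(\Lambda^2U_1\otimes U_2^*).$$
Take $e$ of Jordan type $(5)$ in $U_1$ and $(2,2,1)$ in $U_2$. Let $T\subset\operatorname{SL}(U_2)$ act on the three blocks with weights $a,b,-2s$, where $s=a+b$ and $\mathfrak X(T)=\ZZ a\oplus\ZZ b$. There are no zero weights in $E$. So $\mathfrak z_\g(\mathfrak t)$ is a Levi subalgebra of type $A_4+2A_1$ in which $e$ is principal. Hence $e\in\Orb$ and $T$ is a maximal torus of $Q$.

An irreducible $\mathfrak{sl}_2$-summand of $\g$ of dimension $k$ contributes its $T$-weight to $[\g,f]$ with multiplicity $k-1$. So, modulo $2\mathfrak X(T)$, the character $\kappa$ is the sum of the weights of the even-dimensional summands, one from each dual pair. These weights are $a+2s,b+2s$ in $\mathfrak{sl}(U_2)$, once each; $a-2s,b-2s$ in $U_1\otimes\Lambda^2U_2$, twice each; and $-a,-b$ in $\Lambda^2U_1\otimes U_2^*$, four times each. Thus $\kappa\equiv a+b$, and $0\notin\frac12\kappa+\mathfrak X(T)$.

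The Weyl group of $E_8$ contains $-1$. A representative of $-1$ normalizes $\mathfrak z_\g(\mathfrak t)$. After multiplication by an element of the corresponding Levi subgroup, it fixes the principal triple $(e,h,f)$. So some element of $Q$ acts on $\mathfrak t$ by $-1$.

Now let $N$ be a projective representation of $Q$ with the same Schur multiplier as $N_x$, so that $N\otimes N_x^*$ is a linear representation. Its differential, together with the action of $\operatorname{Lie}Q$ on $N_x$, determines a $Q$-equivariant action of $\operatorname{Lie}Q$ on $N$. The weights of $\mathfrak t$ in $N$ lie in $\frac12\kappa+\mathfrak X(T)$ and so are nonzero. Opposite weights have equal multiplicities by the previous paragraph. Hence $\dim N$ is even, and so is $d$.
\end{proof}

\end{document}
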